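\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\def\ra{\rightarrow}

\begin{document}
\title[A short proof of the collapse theorem for digraph CSPs]{A short proof of the polymorphism collapse theorem for digraph constraint problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson, Kowalski and Niven proved that, for each $k$, every finite template CSP is logspace equivalent to the CSP over a digraph on which congruence modularity implies a near unanimity polymorphism and congruence $2k$-permutability implies a majority polymorphism. We give a short proof that relies on no outside theorem. Its main step encodes a relation in a digraph by the lengths of directed walks. The reductions are first order in both directions, which also answers a question of Bul\'in, Deli\'c, Jackson and Niven.
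\end{abstract}
\maketitle

Feder and Vardi \cite{FV} showed that every constraint satisfaction problem (CSP) over a finite template is polynomial time equivalent to one over a digraph. Atserias \cite{Ats} observed that the reduction to digraphs can be made quantifier free. Bul\'in, Deli\'c, Jackson and Niven \cite{BDJN} then obtained logspace reductions in both directions, using a balanced digraph $\mathcal{D}(\A)$ that shares most of the usual polymorphism properties of the template $\A$.

Such properties need not survive a translation to digraphs. The collapse theorem of Jackson, Kowalski and Niven \cite[Theorem~7.6]{JKN} provides, for each $k$, a digraph whose CSP is logspace equivalent to $\CSP(\A)$, which is congruence modular only if it has a near unanimity polymorphism, and which is congruence $2k$-permutable only if it has a majority polymorphism. Their proof adds total sources and sinks to $\mathcal{D}(\A)$ and follows the term conditions through these extensions. It rests on two substantial results: the logspace equivalence of \cite{BDJN}, and Barto's theorem \cite{Bar} that a finite template with J\'onsson polymorphisms has a near unanimity polymorphism.

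In this article we prove the theorem without either result. There are three ingredients.
\begin{enumerate}
\item A constraint on $(b_1,\dots,b_r)$ can be recorded by joining each $b_i$ to a new vertex along a directed path of length $i$. This makes every CSP first order equivalent to a digraph CSP. The existence of such a translation is asked about in \cite[Section~7]{BDJN}, and we know of no earlier answer.
\item Adding $n$ total sinks in succession destroys congruence $n$-permutability.
\item If a digraph has two components containing edges, then adding a total source and two total sinks destroys congruence modularity.
\end{enumerate}
So the digraph can be chosen to fail both properties outright, and no near unanimity polymorphism has to be constructed.

The first ingredient is an application of the right adjoints of Foniok and Tardif \cite{FT}, which were extended to relational structures by Dalmau, Krokhin and Opr\v{s}al \cite{DKO}. Our edge rule is the one given for directed paths in \cite[Section~4]{FT}, and Lemma~\ref{lem:adjoint} is an easy instance of the adjunctions in \cite{DKO}. What we add is a gadget for which the adjunction loses no information. The use of total sources and sinks comes from \cite{JKN}, and the second and third ingredients are shortened variants of arguments there. We prove each of these steps in full.

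Section~\ref{sec:pre} fixes conventions and Section~\ref{sec:dig} gives the translation. Sections~\ref{sec:perm} and~\ref{sec:mod} treat the two term conditions, and the collapse theorem follows as Theorem~\ref{thm:main}. Section~\ref{sec:conc} contains two refinements that are not needed for its proof.

\section{Preliminaries: Reductions and polymorphisms}\label{sec:pre}

\subsection{Structures and reductions}
Structures are finite and nonempty, and have finite relational signatures. The class of structures with a homomorphism to $\A$ is denoted by $\CSP(\A)$, as is its membership problem. In a digraph, $u\ra v$ indicates an edge. A \emph{source} has no in-neighbour and a \emph{sink} has no out-neighbour. A source or sink is \emph{total} if it is adjacent to every other vertex.

A \emph{first order reduction} defines its output on a subset of a fixed power of its input by first order formulas. As in \cite{JKN}, reductions and definitions may use distinct elements as parameters, and the finitely many inputs that are too small for this are disregarded. Two parameters suffice to tag tuples with labels from a fixed finite set. In particular, attaching a fixed gadget to each constraint is a first order operation. First order reductions compose and are computable in logspace.

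\subsection{Term conditions}
A \emph{polymorphism} of a digraph $H$ is a homomorphism $H^n\ra H$. For $n\geq3$ it is a \emph{near unanimity} (NU) polymorphism if it returns $x$ whenever at least $n-1$ of its arguments equal $x$. A \emph{majority} polymorphism is a ternary NU polymorphism.

We say that $H$ is \emph{congruence $n$-permutable} if it has ternary polymorphisms $p_0,\dots,p_n$ satisfying the equations of Hagemann and Mitschke \cite{HM}:
\[
p_0(x,y,z)=x,\qquad p_i(x,x,y)=p_{i+1}(x,y,y)\ \text{ for }i<n,\qquad p_n(x,y,z)=z.
\]
It is \emph{congruence modular} if it has \emph{Gumm polymorphisms} \cite{Gum}, that is, ternary polymorphisms $s_0,\dots,s_{2n},p$ (for some $n$) with
\begin{align*}
s_0(x,y,z)&=x, & s_i(x,y,x)&=x &&\text{for all }i,\\
s_{2n}(x,y,y)&=p(x,y,y), & s_i(x,y,y)&=s_{i+1}(x,y,y) &&\text{for even }i<2n,\\
p(x,x,y)&=y, & s_i(x,x,y)&=s_{i+1}(x,x,y) &&\text{for odd }i<2n.
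\end{align*}

\subsection{Passing to one relation}\label{sub:one}
Call $\A$ \emph{degenerate} if there is an $a\in A$ such that every nonempty relation of $\A$ contains $(a,\dots,a)$.

Suppose that $\A$ is nondegenerate, and let $R=R_1\times\dots\times R_m$ be the product of its nonempty relations. Then $R$ is nonempty and has no constant tuple, so $|A|\geq2$. It is standard that $\CSP(\A)$ and $\CSP(\langle A;R\rangle)$ are first order equivalent. In one direction, cut each $R$-constraint into its $m$ blocks. In the other, pad each $R_i$-constraint with fresh variables to an $R$-constraint; if the input uses a relation that is empty in $\A$, output instead an instance containing a constant tuple.

\section{Digraph constructions}\label{sec:dig}

In this section $\A=\langle A;R\rangle$, where $R$ has arity $r$. For a vertex $v$ of a digraph $X$, let $N_i(v)$ be the set of vertices having a directed walk of length exactly $i$ to $v$. Thus $N_0(v)=\{v\}$.

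\begin{defn}\hfill
\begin{enumerate}
\item The vertices of the digraph $D$ are the sequences $S=(S_0,\dots,S_r)$ of subsets of $A$ with
\[
|S_0|=1\qquad\text{and}\qquad S_1\times\dots\times S_r\subseteq R.
\]
The sets $S_1,\dots,S_r$ may be empty. We put $S\ra T$ when $S_{i-1}\subseteq T_i$ for all $i=1,\dots,r$.
\item For a digraph $X$, the structure $\Gamma(X)$ has the vertices of $X$ as its elements and $\bigcup_v N_1(v)\times\dots\times N_r(v)$ as its relation.
\item For an instance $\B$ of $\CSP(\A)$, the digraph $\Lambda(\B)$ is built from the set $B$ as follows. For each constraint $t=(b_1,\dots,b_r)$ of $\B$, add a vertex $c_t$ and, for each $i$, a directed path of length $i$ from $b_i$ to $c_t$ with new interior vertices.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:adjoint}
$X\in\CSP(D)$ if and only if $\Gamma(X)\in\CSP(\A)$.
\end{lemma}
\begin{proof}
Given a homomorphism $h:\Gamma(X)\ra\A$, put
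\[
f(v)=\bigl(h(N_0(v)),\dots,h(N_r(v))\bigr).
\]
This is a vertex of $D$ by the definition of $\Gamma(X)$. If $u\ra v$ then $N_{i-1}(u)\subseteq N_i(v)$, and so $f(u)\ra f(v)$.

Given a homomorphism $f:X\ra D$, let $h(v)$ be the unique element of $f(v)_0$. If $u\in N_i(v)$, then the inclusions along a walk of length $i$ from $u$ to $v$ give $h(u)\in f(v)_i$. Hence $h$ maps $N_1(v)\times\dots\times N_r(v)$ into $f(v)_1\times\dots\times f(v)_r\subseteq R$.
\end{proof}

\begin{proposition}\label{pro:digraph}
$\CSP(\A)$ and $\CSP(D)$ are first order equivalent.
\end{proposition}
\begin{proof}
Both $\Gamma$ and $\Lambda$ are first order constructions, and $\Gamma$ reduces $\CSP(D)$ to $\CSP(\A)$ by Lemma~\ref{lem:adjoint}. By the same lemma, $\Lambda$ is a reduction in the other direction provided that there are homomorphisms both ways between $\B$ and $\Gamma(\Lambda(\B))$.

The inclusion of $B$ is one of them, since $b_i\in N_i(c_t)$ for each constraint $t=(b_1,\dots,b_r)$. For the other, let $\rho$ fix $B$, send each $c_t$ anywhere in $B$, and send an interior vertex lying $i$ steps before $c_t$ to the $i$th entry of $t$. The elements of $B$ are sources and the $c_t$ are sinks, so a directed walk cannot leave the added path in which it starts. Therefore $N_r(v)$ is empty unless $v$ is some $c_t$, and $\rho$ sends all of $N_i(c_t)$ to the $i$th entry of $t$. So $\rho$ sends each constraint of $\Gamma(\Lambda(\B))$ to a constraint $t$ of $\B$.
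\end{proof}

Following \cite{JKN}, for $\ell,m\geq0$ we let $G^{[-\ell,m]}$ be the result of substituting the digraph $G$ for the vertex $0$ in the transitive tournament $(\{-\ell,\dots,m\},<)$. It arises from $G$ by adding $\ell$ total sources and $m$ total sinks, one at a time. The next observation is \cite[Proposition~3.3]{JKN}.

\begin{lemma}\label{lem:ext}
$\CSP(G)$ and $\CSP(G^{[-\ell,m]})$ are first order equivalent.
\end{lemma}
\begin{proof}
By symmetry and induction it is enough to treat $G^{[0,1]}$. A homomorphism $X\ra G^{[0,1]}$ must send the non-sinks of $X$ into $G$, and may send all the sinks to $1$. So $X$ maps to $G^{[0,1]}$ exactly when $X$, with its edges into sinks deleted, maps to $G$. For the same reason, $X$ maps to $G$ exactly when $X^{[0,1]}$ maps to $G^{[0,1]}$.
\end{proof}

\section{Failure of congruence $n$-permutability}\label{sec:perm}

The permutability of transitive tournaments is determined by induction in \cite[Example~5.4]{JKN}. We need only a lower bound, which follows from the classical use of the Hagemann--Mitschke terms to produce a walk.

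\begin{lemma}\label{lem:perm}
For any digraph $G$, any $\ell\geq0$ and any $n\geq2$, the digraph $G^{[-\ell,n]}$ is not congruence $n$-permutable.
\end{lemma}
\begin{proof}
Suppose that $p_0,\dots,p_n$ witness $n$-permutability. Write $0$ for some vertex of $G$, and put $u_j=p_{n-j}(j-1,j-1,j)$ for $j=1,\dots,n$. Then $u_1=p_n(0,1,1)=1$ and $u_n=n-1$, while for $j<n$ we have
\[
u_j\ra p_{n-j}(j,j+1,j+1)=p_{n-j-1}(j,j,j+1)=u_{j+1}.
\]
The out-neighbours of a positive integer are larger integers, so $1=u_1<u_2<\dots<u_n=n-1$. This is impossible.
\end{proof}

\section{Congruence modularity and the collapse theorem}\label{sec:mod}

For a digraph $G=(V,E)$, let $\sim$ be the least equivalence relation on $V$ that relates any two vertices with a common out-neighbour in $G$. The triple $(a',1,b')$ in the following proof is taken from \cite[Lemma~7.1]{JKN}.

\begin{lemma}\label{lem:gumm}
Let $\ell\geq1$ and $m\geq2$. If $G^{[-\ell,m]}$ has Gumm polymorphisms, then $a\sim b$ for all non-sinks $a,b$ of $G$.
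\end{lemma}
\begin{proof}
Gumm polymorphisms fix constant triples, so they preserve the set $V=\{v\mid -1\ra v\ra1\}$. Choose edges $a\ra a'$ and $b\ra b'$ of $G$. For each $i$, the vertex $w=s_i(a',1,b')$ is a common out-neighbour of $s_i(a,a,b)$ and $s_i(a,b,b)$. It lies in $V$, because it has an in-neighbour in $V$ and $w\ra s_i(1,2,1)=1$. Thus $s_i(a,a,b)\sim s_i(a,b,b)$ for every $i$, and the equations linking $s_i$ to $s_{i+1}$ give
\[
a=s_0(a,b,b)\sim s_{2n}(a,b,b)=p(a,b,b).
\]
Finally, $p(a,b,b)\ra p(1,1,b')=b'$ and $b\ra b'$, so $p(a,b,b)\sim b$.
\end{proof}

Apart from its last two sentences, which are additions, the following statement is \cite[Theorem~7.6]{JKN}.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer and $\A$ a relational structure. There is a finite digraph $\mathcal{D}_k(\A)$, first order definable on a subset of a power of $\A$, with these properties.
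\begin{enumerate}
\item The problems $\CSP(\A)$ and $\CSP(\mathcal{D}_k(\A))$ are logspace equivalent.
\item If $\mathcal{D}_k(\A)$ has Gumm polymorphisms, it has an NU polymorphism.
\item If $\mathcal{D}_k(\A)$ is congruence $2k$-permutable, it has a majority polymorphism.
\end{enumerate}
The reductions in \textup{(1)} can be taken to be first order. For nondegenerate $\A$, the digraph is loopless, has a total source and a total sink, and is neither congruence modular nor congruence $2k$-permutable.
\end{theorem}
\begin{proof}
If $\A$ is degenerate, an instance is accepted exactly when it uses no relation that is empty in $\A$. Take a one-vertex digraph, with a loop if $\A$ has no empty relation and without one otherwise. It has a majority polymorphism. The two problems either both accept every instance or both test whether certain relations are empty, so they are first order equivalent.

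If $\A$ is nondegenerate, form $\langle A;R\rangle$ as in Subsection~\ref{sub:one} and then $D$ as in Section~\ref{sec:dig}. A loop at $S$ would give $S_0\subseteq S_1\subseteq\dots\subseteq S_r$ and hence a constant tuple in $R$, so $D$ is loopless. Also $D$ has an edge, since $R\neq\varnothing$ and $\Lambda(\langle A;R\rangle)$ maps to $D$. Let $G$ be the disjoint union of $D$ and a single edge on two new vertices. Then $\CSP(G)=\CSP(D)$. Put
\[
\mathcal{D}_k(\A)=G^{[-1,2k]}.
\]
Proposition~\ref{pro:digraph} and Lemma~\ref{lem:ext} give (1), with first order reductions. The digraph $G$ has non-sinks in different components, so $\mathcal{D}_k(\A)$ has no Gumm polymorphisms by Lemma~\ref{lem:gumm}. It is not $2k$-permutable by Lemma~\ref{lem:perm}. This gives (2) and (3).

For definability, name the vertices by tuples of a fixed length over two distinct parameters from $A$, and list the vertices and edges by quantifier free formulas. (Proposition~\ref{pro:small} gives a version whose formulas do not depend on $|A|$.)
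\end{proof}

For nondegenerate $\A$, items (2) and (3) hold because their hypotheses fail, which is the loss of polymorphisms that the theorem is meant to exhibit. The digraph $\mathcal{D}(\A)^{[-k,k]}$ used in \cite{JKN} behaves in the same way, except possibly for item (2) when $k=1$. Indeed, the proof of (3) there shows that the hypothesis would make $\mathcal{D}(\A)$ trivial. For $k\geq2$, Lemma~\ref{lem:gumm} excludes Gumm polymorphisms, since the balanced digraph $\mathcal{D}(\A)$ has non-sinks on different levels.

\section{Conclusions and refinements}\label{sec:conc}

\subsection{Small templates and cores}
The digraph $D$ can have exponentially many vertices in terms of $|A|$. If logspace reductions are enough, the same proof yields a digraph of polynomial size with a uniform definition, and the extra edge becomes unnecessary. As usual when equality constraints are eliminated, we use Reingold's theorem \cite{Rei} that reachability in undirected graphs is decidable in logspace.

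\begin{proposition}\label{pro:small}
Let $\A=\langle A;R\rangle$, where $R\subseteq A^r$ is nonempty and has no constant tuple. Let $D'$ be the subdigraph of $D$ induced by the sequences with $|S_i|\leq1$ for all $i$, and let $H=(D')^{[-1,2k]}$. Then:
\begin{enumerate}
\item $H$ is definable on a subset of a power of $\A$, from any two distinct parameters, by quantifier free formulas depending only on $r$ and $k$;
\item $\CSP(H)$ and $\CSP(\A)$ are logspace equivalent;
\item neither $H$ nor its core is congruence modular or congruence $2k$-permutable.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) With parameters $c\neq d$, code $\{a\}$ by $(a,d)$ and $\varnothing$ by $(c,c)$. The conditions defining the vertices and edges of $D'$ are then quantifier free. The remaining $2k+1$ vertices are supplied by tags.

(2) The proof of Lemma~\ref{lem:adjoint} shows that $X$ maps to $D'$ exactly when some homomorphism $\Gamma(X)\ra\A$ takes at most one value on each $N_i(v)$, for $1\leq i\leq r$. So $\CSP(D')$ reduces to $\CSP(\A)$ by forming $\Gamma(X)$ and identifying the elements within each such set. By Reingold's theorem this takes logarithmic space. In the other direction $\Lambda$ is still a reduction, because the map $\rho$ of Proposition~\ref{pro:digraph} takes at most one value on each $N_i(v)$. We saw this for $v=c_t$, and $|N_i(v)|\leq1$ for all other $v$. Now apply Lemma~\ref{lem:ext}.

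(3) Let $C$ be $D'$ or a core retract of $D'$. Since $\Lambda(\A)$ maps to $C$, there is a walk $S^r\ra\dots\ra S^1\ra T$ in $C$. Writing $S^i_0=\{a_i\}$, we have $a_i\in T_i$, so $(a_1,\dots,a_r)$ belongs to $R$ and is not constant. On the other hand, vertices of $C$ with a common out-neighbour $U$ have the same initial entry, namely $U_1$. Hence the non-sinks $S^1,\dots,S^r$ are not all $\sim$-related. By Lemmas~\ref{lem:perm} and~\ref{lem:gumm}, the digraph $C^{[-1,2k]}$ has neither property.

It remains to see that $C^{[-1,2k]}$ is a core when $C$ is, for it is then the core of $H$. An endomorphism of $C^{[0,1]}$ maps $C$ into, and hence onto, itself. As $C$ is loopless, it must then fix $1$. So $C^{[0,1]}$ is a loopless core, and symmetry and induction finish the proof.
\end{proof}

\subsection{Few subpowers}
On the way to their theorem, Jackson, Kowalski and Niven show that Gumm polymorphisms yield an NU polymorphism on every digraph with a total source and a total sink, by combining \cite[Theorem~7.5]{JKN} with \cite{Bar}. We have not needed this statement and do not reprove it. Its algorithmic consequence, however, also has a direct proof.

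The few subpowers algorithm applies to the templates with an \emph{edge polymorphism} \cite{BIMMVW,IMMVW}. This is a polymorphism $e$ of arity $n\geq3$ with
\[
e(y,y,x,x,\dots,x)=e(y,x,y,x,\dots,x)=x,
\]
and with $e(x,\dots,x,y,x,\dots,x)=x$ whenever the single $y$ is in position $4$ or later. As in \cite[Theorem~7.5]{JKN}, the source and sink allow us to overwrite some values of a polymorphism.

\begin{proposition}
If a digraph with a total source $\bot$ and a total sink $\top$ has an $n$-ary edge polymorphism, then it has an $n$-ary NU polymorphism.
\end{proposition}
\begin{proof}
Call an $n$-tuple $\vec u$ \emph{special} if at least $n-1$ of its entries have the same value $a$. Put $f(\vec u)=a$ in that case, and $f(\vec u)=e(\vec u)$ otherwise. Let $\vec u\ra\vec v$. If neither tuple is special, then $f(\vec u)\ra f(\vec v)$ because $e$ is a polymorphism. If both are, the same holds because some coordinate carries both repeated values.

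Suppose that only $\vec v$ is special, with $v_j=a$ for all $j\neq i$. One of the equations for $e$ has $y$ in position $i$. Substituting $x=a$ and $y=\top$ there gives $\vec w\in\{a,\top\}^n$ with $w_i=\top$ and $e(\vec w)=a$. No $u_j$ is a sink, so each has an edge to $\top$, and therefore $\vec u\ra\vec w$. Hence $f(\vec u)=e(\vec u)\ra a=f(\vec v)$. The remaining case is dual, using $\bot$.
\end{proof}

Conversely, an NU polymorphism becomes an edge polymorphism when given a dummy first argument. NU polymorphisms characterise bounded strict width \cite{FV}, so few subpowers and bounded strict width coincide for digraphs with a total source and a total sink.

\end{document}
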